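\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{parskip,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bS}{\mathbb{S}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{\bf The decay of the chromatic profile of odd cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erd\H{o}s and Simonovits asked what minimum degree forces an $H$-free graph to be $c$-colourable. The answer, as a function of $c$, is the chromatic profile of $H$. It is known for cliques, and for the pentagon it has order $1/c$.

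We show that the profile of every longer odd cycle decays polynomially, with an exponent that is greater than one and grows linearly with the length of the cycle. For the heptagon no integer exponent is correct: the profile lies between $c^{-3/2-o(1)}$ and $c^{-4/3+o(1)}$. Among graphs of bounded VC-dimension we determine the exponent exactly: it is $3/2$. The lower bound comes from a new construction, which combines local colourings with the Borsuk--Ulam theorem.
\end{abstract}

\section{Introduction}

An $H$-free graph with large minimum degree can often be coloured with few colours. In 1973, Erd\H{o}s and Simonovits~\cite{ES} asked for the exact trade-off, now called the \emph{chromatic profile} of $H$:
\[
\delta_\chi(H,c)=\inf\{\delta\colon \text{every $H$-free $G$ with $\delta(G)\ge\delta\abs{G}$ is $c$-colourable}\}.
\]
For a family $\cF$ of graphs, $\delta_\chi(\cF,c)$ is defined in the same way, with $G$ ranging over $\cF$. Illingworth~\cite{Ill} introduced the \emph{approximate chromatic profile} $\delta^*_\chi(H,c)\le\delta_\chi(H,c)$, in which one may delete $o(\abs{G}^2)$ edges before colouring. Its first non-trivial term is the minimum degree stability threshold $\delta_H=\delta^*_\chi(H,\chi(H)-1)$. For 3-chromatic graphs he showed that this term is governed by odd cycles.

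\begin{theorem}[Illingworth,~\cite{Ill}]\label{thm:ill}
Let $H$ be 3-chromatic and let $g$ be the least positive integer for which $H$ has no homomorphism to $C_{2g+1}$. Then $\delta_H=2/(2g+1)$.
\end{theorem}

Our subject is the other end of the profile, where $c$ is large. For cliques the whole profile is known and is eventually constant~\cite{BT,GL,Nik}. For general $H$ its limit, the chromatic threshold, was found by Allen, B\"ottcher, Griffiths, Kohayakawa and Morris~\cite{ABGKM}. Answering a question from~\cite{ES}, Thomassen~\cite{Tho} had earlier shown that this limit is zero for every odd cycle other than the triangle, and that $\delta_\chi(C_5,c)=O(1/c)$.

How quickly does the profile of a fixed odd cycle tend to zero? The results of~\cite{BFMPS,YPY} mainly concern cycles that are long compared with $c$. For a fixed cycle, Wang, Wang and Xu~\cite{WWX} recently gave a lower bound that is exponentially small in $c$. A construction of Bourneuf, Steiner, Thomass\'e and Wigderson~\cite{BSTW}, designed for a different problem, does better: it yields polynomial lower bounds, and shows that $1/c$ is the right order for the pentagon. We know of no earlier upper bound of smaller order than $1/c$ for any odd cycle.

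Our first result is that the exponent grows linearly with the length of the cycle. The upper bound is new, while the lower bound is the consequence of~\cite{BSTW} just mentioned.

\begin{theorem}[polynomial decay]\label{thm:all}
For every fixed $k\ge3$, as $c\to\infty$,
\[
c^{-(2k-4)-o(1)}\le\delta^*_\chi(C_{2k+1},c)\le\delta_\chi(C_{2k+1},c)\le c^{-\lfloor (k+1)/3\rfloor+o(1)}.
\]
\end{theorem}

For the heptagon, the first open case, this offers two natural candidates for the exponent. One is $1$, as for the pentagon. The other is $2$, which comes from the Ramsey numbers $R(3,t)$. Our main result is that both are wrong.

\begin{theorem}[the heptagon]\label{thm:hept}
As $c\to\infty$,
\[
c^{-3/2-o(1)}\le\delta^*_\chi(C_7,c)\le\delta_\chi(C_7,c)\le c^{-4/3+o(1)}.
\]
The upper bound also holds for every longer odd cycle.
\end{theorem}

We have not closed the gap between $4/3$ and $3/2$ in general. We do close it for graphs of bounded VC-dimension, a setting in which chromatic thresholds have been much studied~\cite{LT,LSSX}, and for the version of the problem in which domination replaces minimum degree.

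\begin{theorem}[the exact exponent]\label{thm:exact}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},noitemsep]
\item The greatest chromatic number of a $C_7$-free graph with domination number at most $\gamma$ is $\gamma^{2/3+o(1)}$.
\item Fix $d\ge3$ and let $\cF_d$ be the family of $C_7$-free graphs of VC-dimension at most $d$. Then $\delta_\chi(\cF_d,c)=c^{-3/2+o(1)}$.
\end{enumerate}
\end{theorem}

All of the $o(1)$ terms above hide only powers of logarithms. The upper bounds hold for graphs of every order.

\subsection{Wider context -- other 3-chromatic graphs}

Illingworth~\cite{Ill} proved that $\delta^*_\chi(H,c)$ equals the chromatic profile of the family of graphs admitting no homomorphism from $H$. For $H=C_{2k+1}$ these are the graphs of odd girth at least $2k+3$, and all of our lower bounds are proved by exhibiting such graphs.

If $H\to H'$, then a graph admitting no homomorphism from $H$ admits none from $H'$, and so $\delta^*_\chi(H,c)\le\delta^*_\chi(H',c)$. A graph $H$ as in Theorem~\ref{thm:ill} contains an odd cycle and has a homomorphism to $C_{2g-1}$. Hence the first term of its approximate profile bounds the decay of all the others.

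\begin{corollary}
Let $H$ be 3-chromatic with $\delta_H=2/(2g+1)$, where $g\ge4$. There is a constant $C=C(H)$ such that, as $c\to\infty$,
\[
c^{-C}\le\delta^*_\chi(H,c)\le c^{-\max\{4/3,\lfloor g/3\rfloor\}+o(1)}.
\]
\end{corollary}

\subsection{The construction and some motivation}

To make a graph $W$ of large chromatic number dense, one can split it into $N$ classes and attach a huge complete bipartite graph to each class. The result has minimum degree about $1/(2N)$ times its order. Let $\Gamma$ be the $N$-vertex graph recording which classes are joined by edges of $W$. To avoid heptagons, the construction of~\cite{BSTW} takes $\Gamma$ to be triangle-free. As $\chi(\Gamma)\ge\chi(W)>c$, this forces $N=\Omega(c^2)$.

However, a triangle of $\Gamma$ need not create a heptagon, provided that no vertex of $W$ has neighbours in two of its three classes. So we allow $\Gamma$ to have many triangles, and ask only that each vertex of $W$ sees an independent set of $\Gamma$.

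Suppose that $\Gamma$ is random with independence number about $q$. There are two ways to colour $W$. We may colour $\Gamma$, using about $N/q$ colours. Alternatively, since each vertex sees at most $q$ classes, a method of Linial~\cite{Lin} uses about $q^2$ colours. These agree when $N=q^3$. The work lies in showing that nothing is much better. Our graph $W$ is a relative of the universal graphs for local colourings of Erd\H{o}s, F\"uredi, Hajnal, Komj\'ath, R\"odl and Seress~\cite{EFHKRS}. The idea behind the bound $q^2$ goes back to Dushnik's work on the dimension of posets~\cite{Dus}.

\subsection{Notation}

We write $G\to G'$ if there is a homomorphism from $G$ to $G'$. In that case the \emph{odd girth} of $G$, the length of its shortest odd cycle, is at least that of $G'$. We write $N(v)$ for the neighbourhood of $v$, $N(P)=\bigcup_{v\in P}N(v)$, and $B(v,r)$ for the set of vertices within distance $r$ of $v$.

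The \emph{domination number} of $G$ is the least size of a set meeting every $B(v,1)$. A set $Z$ is \emph{shattered} if each of its subsets has the form $Z\cap N(v)$, and the \emph{VC-dimension} of $G$ is the greatest size of a shattered set.

\subsection{Tools}

Our upper bounds use $C_{2k+1}$-freeness only through the following lemma, which is essentially due to Erd\H{o}s, Faudree, Rousseau and Schelp~\cite{EFRS}. We include their argument.

\begin{lemma}\label{lem:ball}
In a $C_{2k+1}$-free graph, every ball $B(v,k)$ induces a $4k$-colourable graph.
\end{lemma}

\begin{proof}
Take a breadth-first search tree rooted at $v$, and order each layer so that children of earlier vertices come first. For $u,u'$ in the same layer, let $2h(u,u')$ be their distance in the tree. If $u_0<\dots<u_r$, then $h(u_0,u_r)=\max_j h(u_j,u_{j+1})$.

Suppose that one of the layers $1,\dots,k$ contains an increasing path with $2k-1$ edges. Let $h\in[1,k]$ be the greatest value of $h(u,u')$ over its edges. A subpath with $2k+1-2h$ edges, one of which attains this value, closes up through the tree to form a $C_{2k+1}$. So there is no such path. Colouring each vertex by the length of the longest increasing path ending there now uses at most $2k-1$ colours on a layer. Use one palette for the odd layers and another for the even layers.
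\end{proof}

We use the standard Chernoff and Hoeffding bounds. In particular, if $Z$ is a sum of independent random variables with values in $[0,1]$, then
\begin{equation}\label{eq:chernoff}
\mathbb{P}(Z\ge r)\le2^{-r}\qquad\text{whenever } r\ge6\,\mathbb{E}Z.
\end{equation}
We also use the Borsuk--Ulam theorem: every continuous $f\colon\bS^d\to\mathbb{R}^d$ has a point $y$ with $f(y)=f(-y)$. As in B\'ar\'any's proof of Kneser's conjecture~\cite{Bar}, it will be combined with the following lemma.

\begin{lemma}[Gale,~\cite{Gale}]\label{lem:gale}
For all positive integers $d$ and $m$ there are $2m+d$ points of $\bS^d$ such that every open hemisphere contains at least $m$ of them.
\end{lemma}

Finally, we quote two constructions, each in the special case that we need.

\begin{lemma}[Ne\v{s}et\v{r}il--Zhu,~\cite{NZ}]\label{lem:nz}
For every graph $W$ there is a graph $W'$ of girth at least five with $W'\to W$ and $\chi(W')=\chi(W)$.
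\end{lemma}

\begin{lemma}[Bourneuf--Steiner--Thomass\'e--Wigderson,~\cite{BSTW}]\label{lem:bstw}
For every non-bipartite graph $F$ of odd girth $g$ there is a graph $G$ of odd girth at least $g+4$ with $\chi(G)\ge\chi(F)$ and $\delta(G)\ge\abs{G}/(4\abs{F})$.
\end{lemma}

\section{Polynomial decay -- proof of Theorem~\ref{thm:all}}

For each odd $g\ge5$ there are $n$-vertex graphs of odd girth at least $g$ and chromatic number $\Omega(n^{1/(g-3)}/\log n)$; see Krivelevich~\cite{Kri}. Taking $g=2k-1$ gives a graph on $O((c\log c)^{2k-4})$ vertices that is not $c$-colourable. Lemma~\ref{lem:bstw} now gives the lower bound.

The upper bound follows from the next lemma. Its proof adapts the ball-growing argument of~\cite{EFRS}.

\begin{lemma}\label{lem:carve}
Let $k\ge2$ and $s=\lfloor(k+1)/3\rfloor$. Every $n$-vertex $C_{2k+1}$-free graph $G$ with minimum degree at least $\delta n>0$ satisfies $\chi(G)\le4k\bigl(\delta^{-1/s}\ln(1/\delta)+1\bigr)$.
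\end{lemma}

\begin{proof}
We claim that every $Z\subset V(G)$ has a subset $P$ with $\abs{P}\ge\delta^{1/s}\abs{Z}$ for which $N(P)$ is $4k$-colourable.

Start with $Z'=Z$. While $Z'$ is non-empty, averaging gives a vertex $v$ with at least $\delta\abs{Z'}$ neighbours in $Z'$. The numbers $\abs{Z'\cap B(v,3j+1)}$, for $0\le j\le s$, lie between $\delta\abs{Z'}$ and $\abs{Z'}$. So some $j\le s-1$ satisfies
\[
\abs{Z'\cap B(v,3j+1)}\ge\delta^{1/s}\,\abs{Z'\cap B(v,3j+4)}.
\]
Call $Z'\cap B(v,3j+1)$ a \emph{piece}, and delete $B(v,3j+4)$ from $Z'$.

The union $P$ of the pieces has the required size. The neighbourhood of a piece lies in a ball of radius $3j+2\le3s-1\le k$, so it is $4k$-colourable by Lemma~\ref{lem:ball}. Distinct pieces are at distance at least four, so their neighbourhoods are disjoint and have no edges between them. This proves the claim.

Now start with $Z=V(G)$ and repeatedly remove such a set $P$. After $\lfloor\delta^{-1/s}\ln(1/\delta)\rfloor+1$ rounds fewer than $\delta n$ vertices remain, and so the sets $N(P)$ cover $G$.
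\end{proof}

\section{Colouring -- the upper bounds in Theorems~\ref{thm:hept} and~\ref{thm:exact}}

We begin with the easier bound. The use of polynomials is taken from Linial~\cite{Lin}.

\begin{lemma}\label{lem:dom}
Every $C_7$-free graph $G$ with domination number at most $\gamma$ has $\chi(G)=O(\gamma^{2/3})$.
\end{lemma}

\begin{proof}
Let $D$ be a dominating set of size at most $\gamma$, and choose $\varphi(w)\in D\cap B(w,1)$ for each vertex $w$. Let $q$ be a prime with $\gamma^{1/3}\le q\le2\gamma^{1/3}$.

Start with $D'=D$. While some $B(v,2)$ contains at least $q/2$ vertices of $D'$, delete these from $D'$ and colour the uncoloured vertices of $B(v,3)$ with 12 new colours. This uses at most $24\gamma/q$ colours. Every vertex $w$ left uncoloured has $\varphi(w)\in D'$. Hence $\varphi$ maps the uncoloured neighbours of $w$ into $B(w,2)\cap D'$, which has fewer than $q/2$ elements.

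Assign distinct polynomials $f_a$ of degree at most two over $\mathbb{F}_q$ to the vertices $a\in D$. Two of these agree in at most two points. So for each uncoloured $w$ there is an $x\in\mathbb{F}_q$ such that $f_{\varphi(w)}(x)\ne f_{\varphi(w')}(x)$ for all uncoloured neighbours $w'$ with $\varphi(w')\ne\varphi(w)$. Colour $w$ by the triple consisting of $x$, $f_{\varphi(w)}(x)$ and the colour of $w$ in a fixed 12-colouring of $B(\varphi(w),1)$. This colouring is proper and uses at most $12q^2$ further colours.
\end{proof}

This is the upper bound in Theorem~\ref{thm:exact}(i). By the $\varepsilon$-net theorem of Haussler and Welzl~\cite{HW}, a graph $G$ with VC-dimension at most $d$ and $\delta(G)\ge\delta\abs{G}$ has domination number $O_d(\delta^{-1}\log(2/\delta))$. The upper bound in (ii) follows.

In general the domination number is not bounded in terms of $\delta$. In its place we will find a few balls of radius two such that every neighbourhood has a large part inside one of them. Random hash functions, used as in the count-min sketch~\cite{CM}, then take the place of the polynomials.

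\begin{lemma}\label{lem:soft}
Fix $k\ge3$. Let $G$ be an $n$-vertex $C_{2k+1}$-free graph with minimum degree $d=\delta n$, where $\delta>0$ is sufficiently small. Then $\chi(G)=O(\delta^{-3/4}\log^2(1/\delta))$.
\end{lemma}

\begin{proof}
Let $L=\ln(1/\delta)$ and $m=\delta^{-1/4}/L$. Start with $Z=V(G)$. While some $B(v,2)$ contains more than $md$ vertices of $Z$, delete these from $Z$ and colour the uncoloured vertices of $B(v,3)$ with $4k$ new colours. This uses at most $4k/(m\delta)$ colours, and at the end
\begin{equation}\label{eq:smallballs}
\abs{B(v,2)\cap Z}\le md\qquad\text{for every vertex }v.
\end{equation}
Let $W$ be the set of uncoloured vertices. Each $w\in W$ has $N(w)\subset Z$. Fix a set $P_w\subset N(w)$ of size $d$, and let
\[
X_w=\{z\in Z\colon\abs{B(z,2)\cap P_w}\ge3d/4\}.
\]

\emph{Representatives.} We first find a set $W_0\subset W$ with $\abs{W_0}\le e^{10L^2}$ such that
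\begin{equation}\label{eq:reps}
\text{for every $w\in W$ there is a $v\in W_0$ with $\abs{P_w\setminus X_v}\le d/10$.}
\end{equation}
Let $t=\lceil8L\rceil$. Call a tuple in $P_v^t$ a \emph{witness} for $v$ if at most $d/10$ vertices of $Z\setminus X_v$ are within distance two of all its entries. For a random tuple, the expected number of such vertices is at most $(3/4)^tn\le d/20$. So each $v\in W$ has at least $d^t/2$ witnesses.

Let $W_0$ be a maximal subset of $W$ in which no two vertices share a witness. Then $\abs{W_0}\le2\delta^{-t}\le e^{10L^2}$. Every $w\in W$ shares a witness with some $v\in W_0$, possibly $w$ itself. All of $P_w$ is within distance two of each entry of this witness, and \eqref{eq:reps} follows.

\emph{Sampling.} Let $M=\lceil L^3/\delta\rceil$ and choose vertices $a_1,\dots,a_M$ of $G$ independently and uniformly at random. For $z\in Z$ and $v\in W_0$ let
\[
D(z)=\{j\colon a_j\in B(z,2)\cap Z\},\qquad I_v=\{j\colon a_j\in P_v\}.
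\]
Call $z\in Z$ \emph{bad} if $\abs{D(z)}>12mL^3$, or if some $v\in W_0$ has $z\in X_v$ and $\abs{D(z)\cap I_v}\le\abs{I_v}/2$.

By \eqref{eq:smallballs} and \eqref{eq:chernoff}, the first event has probability at most $2^{-12mL^3}$. For each $v$, we have $\abs{I_v}\ge L^3/2$ except with probability $e^{-L^3/8}$. Given such an $I_v$, if $z\in X_v$ then each element of $I_v$ lies in $D(z)$ independently with probability at least $3/4$. By Hoeffding's inequality, the probability that at most half of them do so is at most $e^{-L^3/16}$. Summing over $v$, the vertex $z$ is bad with probability at most $\delta/10$. Fix a sample with at most $d/10$ bad vertices.

\emph{Hashing.} Let $R=\lceil4mL\rceil$ and $K=\lceil12mL^3R\rceil$, and choose independent uniformly random functions $h_1,\dots,h_R\colon[M]\to[K]$. Say that $r\in[R]$ is a \emph{clash} for $(z,j)$ if $h_r(j)=h_r(j')$ for some $j'\in D(z)\setminus\{j\}$.

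If $z$ is not bad, then each $r$ is a clash for $(z,j)$ independently with probability at most $1/R$. So the probability that some $(z,j)$ has at least $L$ clashes is at most $M/\lceil L\rceil!\le\delta/10$. Call $z$ \emph{good} if it is not bad and every $(z,j)$ has fewer than $L$ clashes. We may fix the functions so that all but $d/5$ vertices of $Z$ are good.

\emph{Colouring.} Let $w\in W$ and take $v$ as in \eqref{eq:reps}. There are at least $7d/10$ good vertices $z\in P_w\cap X_v$, and for each of them $D(z)$ contains more than half of $I_v$. So we may choose $\varphi(w)\in I_v$ such that
\begin{equation}\label{eq:phi}
\varphi(w)\in D(z)\quad\text{for at least $d/3$ good vertices $z\in P_w$.}
\end{equation}
In particular $w\in B(a_{\varphi(w)},3)$.

We claim that some $r$ satisfies $h_r(\varphi(w))\ne h_r(\varphi(w'))$ for all neighbours $w'\in W$ of $w$ with $\varphi(w')\ne\varphi(w)$. If not, then applying \eqref{eq:phi} to the offending neighbours shows that every $r$ is a clash for $(z,\varphi(w))$ for at least $d/3$ good vertices $z\in B(w,2)\cap Z$. By \eqref{eq:smallballs} this gives $Rd/3\le mdL$, which is false.

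Colour $w$ by the triple consisting of this $r$, the value $h_r(\varphi(w))$ and the colour of $w$ in a fixed $4k$-colouring of $B(a_{\varphi(w)},3)$. This colouring is proper. In total we have used at most
\[
4k\Bigl(\frac1{m\delta}+RK\Bigr)=O\bigl(\delta^{-3/4}L+m^3L^5\bigr)=O\bigl(\delta^{-3/4}L^2\bigr)
\]
colours.
\end{proof}

When $\delta(G)/\abs{G}$ is not small, Lemma~\ref{lem:carve} bounds $\chi(G)$ by a constant. So Lemma~\ref{lem:soft} gives the upper bound in Theorem~\ref{thm:hept}.

\section{The construction -- the lower bounds in Theorems~\ref{thm:hept} and~\ref{thm:exact}}

Throughout this section $q$ is a sufficiently large power of two, and
\[
N=q^3,\qquad L=\log_2N,\qquad c=\lfloor q^2/L^8\rfloor.
\]
Consecutive values of $N$ differ by a factor of eight, so all the remaining lower bounds follow from the next theorem.

\begin{theorem}\label{thm:constr}
There is a graph $G$ with odd girth at least nine, VC-dimension at most three, domination number at most $2N$, minimum degree at least $\abs{G}/(2N+1)$ and $\chi(G)>c$.
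\end{theorem}

\subsection{The graph}

We write $\Gamma(a)$ for the neighbourhood of $a$ in a graph $\Gamma$, and $e(X,Y)$ for the number of pairs $(a,b)\in X\times Y$ with $ab\in E(\Gamma)$.

\begin{lemma}\label{lem:random}
There is a graph $\Gamma$ on a set $U$ of $N$ vertices with the following properties.
\begin{enumerate}[label=\textup{(P\arabic*)},noitemsep]
\item\label{P1} All degrees lie in $[q^2/2,2q^2]$, and any two vertices have at most $2q$ common neighbours.
\item\label{P2} All $X,Y\subset U$ satisfy $e(X,Y)\le12\abs{X}\abs{Y}/q+8(\abs{X}+\abs{Y})L$.
\item\label{P3} All disjoint $X,Y\subset U$ with $\abs{X}=\abs{Y}\ge qL^2$ satisfy $e(X,Y)\ge\abs{X}\abs{Y}/(2q)$.
\item\label{P4} For all $A\subset U$, $Y\subset U\setminus A$ and $\beta\colon A\to U\setminus A$,
\[
\sum_{a\in A}\abs{\Gamma(a)\cap\Gamma(\beta(a))\cap Y}\le\frac6q\sum_{a\in A}\abs{\Gamma(\beta(a))\cap Y}+4(\abs{A}+\abs{Y})L.
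\]
\end{enumerate}
\end{lemma}

\begin{proof}
We show that the random graph $G(N,1/q)$ has each property with high probability. Property~\ref{P1} follows from Chernoff's bound. In \ref{P3} there are at most $N^{2u}$ pairs of sets of size $u$, and each fails with probability at most $e^{-u^2/(8q)}\le e^{-uL^2/8}$.

For \ref{P2}, the number of edges counted by $e(X,Y)$ is binomial with mean at most $\abs{X}\abs{Y}/q$, and each is counted at most twice. For \ref{P4}, first expose the edges inside $U\setminus A$. The left-hand side is then binomial with mean $q^{-1}\sum_a\abs{\Gamma(\beta(a))\cap Y}$. In both cases, if the two sets have total size $u\ge1$, then by \eqref{eq:chernoff} the inequality fails with probability at most $N^{-4u}$. There are at most $(u+1)N^{2u}$ choices for the sets and the map, so a union bound finishes the proof.
\end{proof}

Let $d=N/2$. By Lemma~\ref{lem:gale} there are points $(p_a)_{a\in U}$ of $\bS^d$ with at least $N/4$ in every open hemisphere. By compactness there is a $\theta>0$ such that, for every $x\in\bS^d$, the set
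\[
U_x=\{a\in U\colon\langle p_a,x\rangle\ge\theta\}
\]
has size at least $N/4$. Note that
\begin{equation}\label{eq:disjoint}
U_x\cap U_{x'}=\emptyset\qquad\text{whenever }\norm{x+x'}<2\theta.
\end{equation}
Let $\eta=\theta/7$, and let $\Lambda\subset\bS^d$ be a finite set such that every point of $\bS^d$ is at distance less than $\eta$ from $\Lambda$. Call $x,x'\in\Lambda$ \emph{opposite} if $\norm{x+x'}<2\eta$.

We define a graph $W$ as follows.
\begin{itemize}[noitemsep]
\item The vertices are the triples $(a,Q,x)$, where $x\in\Lambda$, $a\in U_x$ and $Q\subset\Gamma(a)$ is independent in $\Gamma$. We call $a$ the \emph{class} of this vertex.
\item The vertices $(a,Q,x)$ and $(b,Q',x')$ are adjacent if $b\in Q$, $a\in Q'$, and $x$ and $x'$ are opposite.
\end{itemize}
Form $G_0$ from $W$ by adding two adjacent vertices $u_a$ and $v_a$ for each $a\in U$, and joining $u_a$ to every vertex of class $a$.

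\begin{lemma}\label{lem:girth}
The graph $G_0$ has odd girth at least nine.
\end{lemma}

\begin{proof}
If $(a,Q,x)$ and $(b,Q',x')$ are joined by an odd walk of length at most seven in $W$, then $\norm{x+x'}<14\eta=2\theta$, and so $a\ne b$ by \eqref{eq:disjoint}. No cycle uses any $v_a$. Hence an odd cycle of length at most seven must use at least two of the vertices $u_a$.

Deleting these vertices splits the cycle into paths of $W$. Each path joins two distinct classes, so has at least one edge. There must therefore be exactly two paths, of lengths one and two, and both join the same two classes $a$ and $b$. The first path shows that $ab\in E(\Gamma)$. The middle vertex of the second shows that $a$ and $b$ lie in an independent set of $\Gamma$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:chi}
The graph $W$ is not $c$-colourable.
\end{lemma}

We first check that this suffices.

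\begin{proof}[Proof of Theorem~\ref{thm:constr}]
Take $W'\to W$ from Lemma~\ref{lem:nz}, and give each vertex of $W'$ the class of its image. For each $a\in U$ add a complete bipartite graph whose parts $A_a$ and $B_a$ have size $\abs{W'}$, and join $A_a$ to every vertex of class $a$.

The resulting graph $G$ has a homomorphism to $G_0$, so it has odd girth at least nine. It has $(2N+1)\abs{W'}$ vertices, minimum degree at least $\abs{W'}$, and chromatic number greater than $c$. One vertex from each $A_a$ and each $B_a$ gives a dominating set.

Suppose that a set $Z$ of four vertices is shattered. It lies in a neighbourhood and contains no two twins, so at least three of its vertices lie in $W'$. Any two of these have at most one common neighbour in $W'$, and their other common neighbours all lie in a single $A_a$. So at most two sets of the form $Z\cap N(v)$ contain both of them, whereas four are needed.
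\end{proof}

\subsection{The colouring at one point of the sphere}

For the rest of the section, suppose that $W$ is properly coloured with colours $1,\dots,c$. For a colour $i$, a point $x\in\Lambda$ and $a\in U_x$, let
\[
T_i^x(a)=\{b\in\Gamma(a)\setminus U_x\colon\text{no vertex $(a,Q,x)$ with $b\in Q$ has colour $i$}\}.
\]
We use the colouring only through the following two facts.
\begin{enumerate}[label=(C\arabic*),noitemsep]
\item\label{C1} No independent set $Q\subset\Gamma(a)$ meets all of $T_1^x(a),\dots,T_c^x(a)$. Indeed, $Q$ misses $T_i^x(a)$ when $i$ is the colour of $(a,Q,x)$.
\item\label{C2} If $x$ and $x'$ are opposite, $a\in U_x$, $b\in U_{x'}$ and $ab\in E(\Gamma)$, then $b\in T_i^x(a)$ or $a\in T_i^{x'}(b)$. Otherwise, using \eqref{eq:disjoint}, two adjacent vertices would have colour $i$.
\end{enumerate}

A \emph{scale} is a power of two $\rho$ with $qL^2\le\rho\le N$. There are at most $L$ scales. A scale is \emph{small} if $\rho\le q^2L^2$ and \emph{large} otherwise. Let
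\[
\tau_\rho=\frac{\rho}{8q},\qquad t_\rho=\frac{\rho}{qL^6}=\frac{8\tau_\rho}{L^6}.
\]
Note that $\tau_\rho$ is an integer, and that $t_\rho\le q/L^4$ when $\rho$ is small. Given $x$ and $i$, we say that a set $Y$ of size $\rho$ \emph{serves} $a$ if $\abs{T_i^x(a)\cap Y}\ge\tau_\rho$.

The next lemma is the heart of the proof. It says that \ref{C1} can only hold if many vertices are hard to serve.

\begin{lemma}\label{lem:stuck}
For every $x\in\Lambda$ there are a set $S\subset U$ with $\abs{S}\le q^2/L$, a set $I$ of colours, scales $(\rho_i)_{i\in I}$ and pairwise disjoint subsets $(R_i)_{i\in I}$ of $U_x$ such that
\begin{enumerate}[label=\textup{(\alph*)},noitemsep]
\item $2\rho_i<\abs{R_i}\le4\rho_i$ for each $i\in I$, and $\sum_{i\in I}\abs{R_i}\ge N/5$;
\item for each $i\in I$, every $Y\subset U\setminus(U_x\cup S)$ of size $\rho_i$ serves fewer than $\rho_i/200$ vertices of $R_i$ in colour $i$.
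\end{enumerate}
\end{lemma}

\begin{proof}
Start with $S=I=\emptyset$ and $R_i=U_x$ for every colour $i$. We go through the scales in decreasing order, building multisets $\cY_\rho$ and $\cT_\rho(a)$. At scale $\rho$, consider each colour $i\notin I$ in turn, and repeat the following step while $i\notin I$ and $\abs{R_i}>2\rho$.
\begin{itemize}
\item Suppose that some $Y\subset U\setminus(U_x\cup S)$ of size $\rho$ serves at least $\rho/200$ vertices of $R_i$. Add $Y$ to $\cY_\rho$. For each $a\in R_i$ that it serves, add a subset of $T_i^x(a)\cap Y$ of size $\tau_\rho$ to $\cT_\rho(a)$, and remove $a$ from $R_i$.
\item If there is no such $Y$, add $i$ to $I$, set $\rho_i=\rho$ and freeze $R_i$. Remove the vertices of $R_i$ from every $R_j$ with $j\notin I$.
\end{itemize}
Once all colours have been considered, and if $\rho$ is small, add to $S$ the set
\[
S_\rho=\{b\in U\colon g_\rho(b)>L^{-4}\},\qquad\text{where}\quad g_\rho(b)=\sum_{Y\in\cY_\rho}\max\Bigl\{0,\frac{\abs{\Gamma(b)\cap Y}}{\rho}-\frac{20}q\Bigr\}.
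\]

When scale $\rho$ begins, every unfrozen $R_i$ has size at most $4\rho$. Hence the frozen sets have the sizes claimed, and
\begin{equation}\label{eq:counts}
\abs{\cY_\rho}\le400c,\qquad\sum_{a\in U_x}\abs{\cT_\rho(a)}\le4\rho c.
\end{equation}
The frozen sets are disjoint by construction, and (b) holds because $S$ only grows.

Since $L\le\rho/q$, property \ref{P2} gives $e(X,Y)\le20\abs{X}\rho/q+8\rho L$ for all $X\subset U$ and $Y\in\cY_\rho$. Taking $X$ to be the set of vertices with more than $20\rho/q$ neighbours in $Y$, we see that each $Y$ contributes at most $8L$ to $\sum_bg_\rho(b)$. So $\abs{S_\rho}\le3200cL^5$ and $\abs{S}\le3200cL^6\le q^2/L$.

It remains to show that the frozen sets cover at least $N/5$ vertices. For $a\in U_x$ and a small scale $\rho$, define the set of \emph{heavy} vertices
\[
H_\rho(a)=\Bigl\{b\in U\setminus U_x\colon\sum_{T\in\cT_\rho(a)}\abs{\Gamma(b)\cap T}>\frac{\tau_\rho}{L^3}\Bigr\}.
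\]
Call $a\in U_x$ \emph{typical} if it lies in none of the final sets $R_i$, frozen or not, and if $\abs{\cT_\rho(a)}\le t_\rho$ and $H_\rho(a)\subset S_\rho$ for every small $\rho$. As $\abs{U_x}\ge N/4$, the next two claims complete the proof.

\textbf{Claim 1.} \emph{All but $o(N)$ vertices of $U_x$ are typical or lie in a frozen set.}

The smallest scale is less than $2qL^2$, so the final unfrozen sets cover at most $4qL^2c=o(N)$ vertices. Fix a small scale $\rho$ and write $\tau=\tau_\rho$ and $t=t_\rho$. By \eqref{eq:counts}, at most $4\rho c/t\le4N/L^2$ vertices have $\abs{\cT_\rho(a)}>t$.

Let $A$ be the set of $a\in U_x$ with $\abs{\cT_\rho(a)}\le t$ for which there is some $\beta(a)\in H_\rho(a)\setminus S_\rho$. For $Y\in\cY_\rho$, let $A_Y$ be the set of vertices of $A$ removed in the step that added $Y$. Each $a\in A$ lies in at most $t$ of the sets $A_Y$. Since $\beta(a)\notin S_\rho$,
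\[
\sum_{Y\colon a\in A_Y}\abs{\Gamma(\beta(a))\cap Y}\le\rho\Bigl(\frac{20t}q+\frac1{L^4}\Bigr)\le\frac{21\rho}{L^4}.
\]
We may apply \ref{P4} to $A_Y$, $Y$ and $\beta$, because $A_Y$ lies inside $U_x$ while $Y$ and the values of $\beta$ lie outside it. As each $\beta(a)$ is heavy, we obtain
\[
\frac{\abs{A}\tau}{L^3}\le\sum_{Y\in\cY_\rho}\sum_{a\in A_Y}\abs{\Gamma(a)\cap\Gamma(\beta(a))\cap Y}\le\frac{126\abs{A}\rho}{qL^4}+4\abs{A}tL+1600c\rho L.
\]
The first two terms on the right are $O(\abs{A}\tau/L^4)$. Hence $\abs{A}=O(cqL^4)=O(N/L^4)$. Summing over at most $L$ scales proves the claim.

\textbf{Claim 2.} \emph{No vertex is typical.}

Suppose that $a$ is typical. Since $a$ lies in no frozen set, it left each $R_i$ by being served. So the multisets $\cT_\rho(a)$ contain $c$ sets in total, one inside each $T_i^x(a)$. We will find an independent subset of $\Gamma(a)$ meeting them all, contradicting \ref{C1}.

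For a small scale $\rho$, write $h=\abs{H_\rho(a)}$. By \ref{P2},
\[
\frac{h\tau_\rho}{L^3}\le\sum_{T\in\cT_\rho(a)}e(H_\rho(a),T)\le t_\rho\Bigl(\frac{12h\tau_\rho}q+8(h+\tau_\rho)L\Bigr)\le h\tau_\rho\Bigl(\frac{12}{L^4}+\frac{64}{L^5}\Bigr)+8t_\rho\tau_\rho L.
\]
Thus $h\le16t_\rho L^4=128\tau_\rho/L^2$.

Let $H$ be the union of the sets $H_\rho(a)$ over all small scales. Let $T\in\cT_\rho(a)$, where $\rho$ is now any scale. The scales up to $\rho$ contribute at most $256\tau_\rho/L^2$ vertices to $H$. For a small scale $\rho'>\rho$, the set $H_{\rho'}(a)\subset S_{\rho'}$ was already in $S$ when $T$ was chosen, and so misses $T$. Therefore $T^\circ=T\setminus H$ has size at least $\tau_\rho/2$.

Make the following independent random draws, in any fixed order.
\begin{itemize}[noitemsep]
\item For each $T$ of small scale, draw $4L$ uniformly random elements of $T^\circ$.
\item Draw $q/128$ uniformly random elements of $\Gamma(a)$, discarding any that lie in $H\cup U_x$.
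\end{itemize}
A vertex becomes \emph{blocked} once it is adjacent in $\Gamma$ to an undiscarded draw. Let $Q$ consist of the undiscarded draws that were not blocked when drawn. Then $Q$ is an independent subset of $\Gamma(a)$.

Fix one of the $c$ sets $T$. A vertex $b\in T^\circ$ is not heavy, so by \ref{P1} the expected number of draws adjacent to $b$ is at most
\[
4L\cdot L\cdot\frac2{L^3}+\frac q{128}\cdot\frac{2q}{q^2/2}\le\frac1{12}.
\]
Moreover, every undiscarded draw $z$ satisfies $\abs{\Gamma(z)\cap T^\circ}\le32\abs{T^\circ}/L^2$. If $T$ has small scale, this holds because $z$ is not heavy. If $T$ has large scale, it follows from \ref{P1} and $\abs{T^\circ}\ge qL^2/16$. Apply \eqref{eq:chernoff} to the independent variables $L^2\abs{\Gamma(z)\cap T^\circ}/(32\abs{T^\circ})$, taken to be zero for discarded draws. Except with probability $2^{-L^2/64}$, at most half of $T^\circ$ is ever blocked.

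Consider a draw made while at most half of $T^\circ$ is blocked. If $T$ has small scale and this is one of its own $4L$ draws, then it enters $Q\cap T$ with conditional probability at least $1/2$. If $T$ has large scale and this is one of the $q/128$ draws from $\Gamma(a)$, then it does so with conditional probability at least $(qL^2/32)/(2q^2)=L^2/(64q)$. Hence
\[
\mathbb{P}(Q\cap T=\emptyset)\le2^{-L^2/64}+2^{-4L}+e^{-L^2/8192}<\frac1c.
\]
So some outcome $Q$ meets all $c$ sets. This proves Claim 2 and the lemma.
\end{proof}

\subsection{Comparing opposite points}

For each $x\in\Lambda$, let $S^x$, $I^x$, $\rho_i^x$ and $R_i^x$ be given by Lemma~\ref{lem:stuck}. Let $J_x=\{(i,\rho_i^x)\colon i\in I^x\}$ and $s=q^2/L$. By Lemma~\ref{lem:stuck}(a),
\begin{equation}\label{eq:many}
\sum_{(i,\rho)\in J_x}\rho\ge\frac N{20}.
\end{equation}

\begin{lemma}\label{lem:few}
If $x$ and $x'$ are opposite, then $\sum_{(i,\rho)\in J_x\cap J_{x'}}\rho\le2s$.
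\end{lemma}

\begin{proof}
The sets $R_i^x$ are pairwise disjoint, as are the sets $R_i^{x'}$. So it suffices to show that each $(i,\rho)\in J_x\cap J_{x'}$ satisfies
\[
\abs{R_i^x\cap S^{x'}}+\abs{R_i^{x'}\cap S^x}\ge\rho.
\]
If not, there are sets $R\subset R_i^x\setminus S^{x'}$ and $R'\subset R_i^{x'}\setminus S^x$, both of size $\rho$. These are disjoint by \eqref{eq:disjoint}, so \ref{P3} gives $e(R,R')\ge4\tau_\rho\rho$. By \ref{C2} and symmetry we may assume that
\[
\sum_{a\in R}\abs{T_i^x(a)\cap R'}\ge2\tau_\rho\rho.
\]
Let $R_0$ be the set of vertices of $R$ served by $R'$. The other vertices contribute at most $\tau_\rho\rho$ to this sum, so by \ref{P2}
\[
\tau_\rho\rho\le e(R_0,R')\le96\abs{R_0}\tau_\rho+16\rho L.
\]
Since $\tau_\rho\ge L^2/8\ge32L$, we get $\abs{R_0}\ge\rho/192$. But $R'\subset U\setminus(U_x\cup S^x)$, so this contradicts Lemma~\ref{lem:stuck}(b).
\end{proof}

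\begin{proof}[Proof of Lemma~\ref{lem:chi}]
For $y\in\bS^d$, let $\mu_y$ be the probability distribution on $\Lambda$ with $\mu_y(x)$ proportional to $\max\{0,\eta-\norm{x-y}\}$. For each colour $i$ and scale $\rho$ let
\[
f_{i,\rho}(y)=\mu_y\bigl(\{x\colon(i,\rho)\in J_x\}\bigr).
\]
These are at most $cL\le d$ continuous functions on $\bS^d$. By the Borsuk--Ulam theorem there is a $y$ with $f_{i,\rho}(y)=f_{i,\rho}(-y)$ for all $i$ and $\rho$. Call this common value $\pi_{i,\rho}$.

Draw $x$ from $\mu_y$ and $x'$ from $\mu_{-y}$ independently. These points are always opposite, and $(i,\rho)\in J_x\cap J_{x'}$ with probability $\pi_{i,\rho}^2$. By Lemma~\ref{lem:few}, $\sum\rho\,\pi_{i,\rho}^2\le2s$, and $\pi_{i,\rho}=0$ whenever $\rho>2s$. By \eqref{eq:many}, $\sum\rho\,\pi_{i,\rho}\ge N/20$. The Cauchy--Schwarz inequality now gives
\[
\frac{N^2}{400}\le\Bigl(\sum_{i,\rho}\rho\,\pi_{i,\rho}^2\Bigr)\Bigl(\sum_{i}\sum_{\rho\le2s}\rho\Bigr)\le2s\cdot4cs\le\frac{8N^2}{L^{10}},
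\]
which is false for large $q$.
\end{proof}

\section{Concluding remarks}

The most immediate problem is to close the gap in Theorem~\ref{thm:hept}. The loss in Lemma~\ref{lem:soft} has a single source: a vertex may lie in about $m$ of the sampled balls, and this multiplies the range of the hash functions by $m$. On the other hand, Lemma~\ref{lem:dom} shows that a construction with a better exponent than ours must have domination number polynomially larger than $1/\delta$.

\begin{question}
Is $\delta_\chi(C_7,c)=c^{-3/2+o(1)}$?
\end{question}

For long cycles, the two exponents in Theorem~\ref{thm:all} differ by a factor of about six. Smaller graphs of given odd girth and chromatic number would improve the lower bound through Lemma~\ref{lem:bstw}. The heptagon shows, however, that even the smallest such graphs need not give the truth.

\begin{question}
Is there, for each $k$, an exponent $\alpha_k$ with $\delta_\chi(C_{2k+1},c)=c^{-\alpha_k+o(1)}$? If so, how does $\alpha_k/k$ behave as $k\to\infty$?
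\end{question}

\end{document}
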